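\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Rigid and self-accelerating non-spreading matter-wave packets in a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single family of cosine waves has been reported to exhaust the non-spreading matter-wave packets in a free ring. We show that this list is incomplete, and we classify the packets under a much weaker requirement, namely that the distribution of the relative positions of $h$ atoms is conserved. For every $h\ge3$ and every normalizable state, this holds exactly when equal sums of $h$ occupied angular momenta have equal sums of squares. For $h=2$ there is an exceptional family of packets, which keep their width exactly while their centre accelerates without a force. We prove that it is the only exception among states whose angular momenta are bounded on one side. Fully rigid packets have at most two modes, and every other state changes shape by at least an explicit amount. The packets with $h=2$ are precisely those that absorb no energy from residual interactions at first order. We also derive the coefficient of the square-root noise law, previously known from numerical fits.
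\end{abstract}

\section{Introduction}

Dispersion limits the time for which a matter wave stays useful in an interferometer. Attractive interactions can balance it and produce a soliton \cite{Khaykovich}, but interactions also degrade coherence \cite{Fattori}. This motivates the search for waves that do not spread under the linear Schr\"odinger equation.

On a line, the classical example is the accelerating Airy packet of Berry and Balazs \cite{Berry}. It is essentially unique \cite{Unnikrishnan,Lin} and is not normalizable. In circular geometry, suitable superpositions of angular momenta are known to rotate rigidly \cite{Schechner}, and angular acceleration has been produced in optical beams with the help of their radial structure \cite{Schulze}. A typical packet in a one-dimensional ring collapses and later revives \cite{Robinett}. Qin \cite{Qin} asked which packets in a free ring keep their shape at all times, and concluded that the only ones are
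\begin{equation}
\psi\propto\cos[m(\theta-lt)]\,e^{il\theta-i(m^2+l^2)t/2},\qquad m,l\in\mathbb{Z}.
\label{eq:qin}
\end{equation}
(We have corrected two misprints in the time dependence.) The same work found numerically that interaction noise deforms these packets in proportion to $\sqrt t$.

A packet need not be rigid in order not to spread. It is enough that the statistics of the distances between its atoms stay fixed. We call a packet \emph{non-spreading of order $h$} if the distribution of the relative positions of $h$ atoms is independent of time. Rigid packets have every order. Here we correct the list (\ref{eq:qin}) and make the rigidity statement quantitative. We then classify all packets of each order $h\ge3$, and all packets of order two whose angular momenta are bounded on one side. The last classification produces the state
\begin{equation}
\psi(\theta,0)\propto\frac{e^{i\theta}-\alpha^3}{1-\alpha e^{i\theta}},\qquad 0<\alpha<1.
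\label{eq:new}
\end{equation}
It has finite energy, keeps its width exactly, and self-accelerates.

To our knowledge these classifications and this property of (\ref{eq:new}) are new, but several ingredients are known. Sets of integers with distinct sums play a related role in the radar ambiguity problem \cite{Bonami} and in toric designs \cite{Iosue}. Our condition of order two is an infinite-dimensional relative of the condition defining biangular Gabor frames \cite{Magsino}. Rational functions with one pole are familiar from the cubic Szeg\H{o} equation \cite{Gerard}. The different problem of recovering a wave on the line from its density is solved in \cite{Pineau}. Our proof for order two uses finite Blaschke products \cite{Garcia} and a lemma of Shanbhag \cite{Shanbhag}.

Section \ref{sec:class} derives the classifications and ends with their precise statements. Section \ref{sec:real} describes the accelerating packet and its possible preparation. Section \ref{sec:noise} treats residual interactions, and section \ref{sec:end} concludes.

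\section{Non-spreading packets of every order in a ring\label{sec:class}}

In dimensionless units, a free ring is described by $i\partial_t\psi=-\frac12\partial_\theta^2\psi$ with $\psi$ of period $2\pi$ in $\theta$. Every normalized solution has the form
\begin{equation}
\psi(\theta,t)=\frac1{\sqrt{2\pi}}\sum_{k\in\mathbb{Z}}c_k e^{ik\theta-ik^2t/2},\qquad \sum_k p_k=1,\quad p_k=|c_k|^2 .
\end{equation}
No smoothness is assumed. Let $S=\{k:c_k\ne0\}$ be the set of occupied modes. The harmonics of the density $\rho=|\psi|^2$ are
\begin{equation}
\rho_q(t)=\int_0^{2\pi}e^{-iq\theta}\rho\,d\theta=e^{-iq^2t/2}A_q(e^{-iqt}),
\label{eq:harm}
\end{equation}
where
\begin{equation}
A_q(z)=\sum_k c_{k+q}\bar c_kz^k .
\end{equation}
This series converges absolutely on $|z|=1$, so $A_q$ is continuous there. Its root mean square on the circle is
\begin{equation}
s_q=\Big(\sum_kp_kp_{k+q}\Big)^{1/2},
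\end{equation}
which is positive exactly when $q$ is a difference of occupied modes. Suppose $q\ne0$ and $A_q$ has no zero on the circle, and let $\nu_q$ be its winding number. Then the continuous phase of $\rho_q$ is
\begin{equation}
\arg\rho_q(t)=-q\Omega_qt+\chi_q(t),\qquad \Omega_q=\nu_q+q/2,
\label{eq:phase}
\end{equation}
where $\chi_q$ is continuous and has period $2\pi/|q|$.

We measure the change of shape by the quantity used in \cite{Qin}, minimized over rotations:
\begin{equation}
D(t)=\min_\delta\int_0^{2\pi}|\rho(\theta+\delta,t)-\rho(\theta,0)|\,d\theta,\qquad \Delta=\sup_tD(t).
\end{equation}
A packet is \emph{rigid} if $\Delta=0$. This places no restriction on its trajectory.

In a condensate the positions $\theta_1,\dots,\theta_h$ of $h$ atoms are independent, each with density $\rho$. The joint distribution of the differences $\theta_a-\theta_h$ has Fourier coefficients
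\begin{equation}
\rho_{q_1}(t)\cdots\rho_{q_h}(t),\qquad q_1+\dots+q_h=0 .
\label{eq:prod}
\end{equation}
A packet therefore has order $h$ exactly when all these products are constant. Since $\rho_0=1$, order $h$ implies every lower order. Order two means that
\begin{equation}
|A_q(z)|=s_q\qquad\mbox{for all }|z|=1\mbox{ and }q\ne0 .
\label{eq:mod}
\end{equation}
It already fixes the circular variance $1-|\rho_1|$, the mean distance between two atoms and the inverse participation ratio $\int\rho^2d\theta$.

Inserting (\ref{eq:harm}) in (\ref{eq:prod}) shows that every term is constant if
\begin{equation}
\sum_{a=1}^hk_a=\sum_{a=1}^hk_a'\quad\Longrightarrow\quad\sum_{a=1}^hk_a^2=\sum_{a=1}^h(k_a')^2
\label{eq:arith}
\end{equation}
for all $k_a,k_a'\in S$, with repetitions allowed. So (\ref{eq:arith}) is sufficient for order $h$. For $h=2$ it says that each nonzero difference occurs at most once in $S$, that is, $S$ is a \emph{Sidon set}. We now look for necessary conditions in three cases.

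\medskip
\noindent\textbf{(i) Rigid packets.}
A plane wave has uniform density. If $S=\{j,k\}$, then
\begin{equation}
2\pi\rho=1+2|c_jc_k|\cos\Big[(j-k)\Big(\theta-\frac{j+k}2t\Big)+\arg(c_j\bar c_k)\Big],
\label{eq:two}
\end{equation}
which is rigid. The list (\ref{eq:qin}) misses the nodeless packets with $|c_j|\ne|c_k|$, because the derivation in \cite{Qin} assumes a node. It also misses the packets of half-integer velocity.

Now let $S$ have at least three elements. Let $n$ be the greatest common divisor of its differences, so that $S\subset k_0+n\mathbb{Z}$. By the choice of $n$, some positive difference is $q=na$ with $a$ odd. Two of any three integers have the same parity, so another positive difference is $r=nb$ with $b$ even. We show that any such $q,r$ satisfy
\begin{equation}
\Delta\ge\frac12\Big(\frac b{s_q}+\frac a{s_r}\Big)^{-1}.
\label{eq:gap}
\end{equation}

Suppose that (\ref{eq:gap}) fails, and let $j$ denote $q$ or $r$. Then $\Delta<s_j/2$. At each time there is a rotation $\delta$, the same for both harmonics, with $|e^{ij\delta}\rho_j(t)-\rho_j(0)|\le\Delta$. Taking the root mean square of $|\rho_j(t)|$ over time gives $|\rho_j(0)|\ge s_j-\Delta>s_j/2$. Hence
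\[
\rho_j(t)/\rho_j(0)=e^{-ij\delta}(1+\zeta_j),\qquad|\zeta_j|\le2\Delta/s_j<1 .
\]
In particular $A_q$ and $A_r$ have no zeros on the circle. Since $bq=ar$, the rotation cancels in
\[
Y(t)=[\rho_q(t)/\rho_q(0)]^b\,[\rho_r(t)/\rho_r(0)]^{-a}.
\]
The inequality $|\arg(1+\zeta)|\le\pi|\zeta|/2$ then gives $|\arg Y|\le\pi\Delta(b/s_q+a/s_r)<\pi/2$. So $Y$ stays in the right half-plane, and (\ref{eq:phase}) forces $\Omega_q=\Omega_r$.

On the other hand, each $A_j$ is $z^{k_0}$ times a function of $z^n$, so $\nu_j\equiv k_0$ modulo $n$. Thus $\Omega_q\equiv k_0+n/2$ and $\Omega_r\equiv k_0$ modulo $n$. This contradiction proves (\ref{eq:gap}).

The bound has the correct size on an entire family of states. Take $S=\{0,1,N\}$ with $N\ge2$ even and $p_0\ge1/2$, and put $\mu=\min(|c_1|/N,|c_N|)$. With $q=1$ and $r=N$, (\ref{eq:gap}) gives $\Delta\ge\mu/(4\sqrt2)$. For an upper bound, use $\||\psi|^2-|\phi|^2\|_1\le2\|\psi-\phi\|_2$ for normalized states. The rotation $\delta=t/2$ restores the phase of mode $1$ and gives $D\le4|c_N|$. A further rotation by at most $\pi/N$ restores the phase of mode $N$ instead and gives $D\le2\pi|c_1|/N$. Therefore
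\begin{equation}
\mu/(4\sqrt2)\le\Delta\le2\pi\mu .
\label{eq:sharp}
\end{equation}

\medskip
\noindent\textbf{(ii) Packets of order $h\ge3$.}
We first show that $A_q$ is a monomial for every nonzero difference $q$. If $S$ is finite this follows from (\ref{eq:mod}), since otherwise the highest and lowest terms of $A_q$ would give a nonconstant term of $|A_q|^2$ that nothing cancels.

Let $S$ be infinite and take distinct $j,k,u\in S$. By (\ref{eq:mod}), formula (\ref{eq:phase}) applies to their differences. The product $\rho_{j-k}\rho_{k-u}\rho_{u-j}$ is a nonzero constant. Its phase is the sum of a linear function and a bounded function of time, so the linear part vanishes and
\[
\chi_{j-k}+\chi_{k-u}+\chi_{u-j}=\mbox{const}.
\]
Fix a nonzero integer $\omega$, and choose $u\in S$ with $|k-u|>|\omega|$ and $|u-j|>|\omega|$. The Fourier series of $\chi_q$ contains only frequencies divisible by $q$. Thus neither $\chi_{k-u}$ nor $\chi_{u-j}$ contains the frequency $\omega$, and so $\chi_{j-k}$ does not either. As $\omega$ was arbitrary, $\chi_{j-k}$ is constant and $A_{j-k}$ is a monomial.

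We conclude that $\rho_{j-k}(t)=c_j\bar c_ke^{-i(j^2-k^2)t/2}$ for distinct $j,k\in S$. Given two equal sums as in (\ref{eq:arith}), put $q_a=k_a-k_a'$ in (\ref{eq:prod}). The result is a nonzero multiple of $\exp\{-it\sum_a[k_a^2-(k_a')^2]/2\}$. It must be constant, so (\ref{eq:arith}) is necessary as well as sufficient.

For example, a sum of $h$ powers of $h+1$ determines its terms. Any amplitudes on the set $\{1,h+1,(h+1)^2,\dots\}$ therefore give a packet of order $h$. No finite order forces rigidity.

\medskip
\noindent\textbf{(iii) Packets of order two.}
Assume that $S$ is bounded below. The case of $S$ bounded above follows by the reflection $\theta\to-\theta$. Suppose that (\ref{eq:mod}) holds and that $S$ is not a Sidon set. We call $q\ne0$ a \emph{repeated difference} if it occurs at least twice in $S$, and we determine the state in four steps.

\emph{Step 1: rationality.}
Let $q$ be a repeated difference. Let $\kappa$ be the least integer with $\kappa,\kappa+q\in S$, and call $\{\kappa,\kappa+q\}$ the \emph{lowest pair} of $q$. The function $F(z)=z^{-\kappa}A_q(z)$ is nonconstant, holomorphic in the unit disc, continuous up to the circle and of modulus $s_q$ there. By Schwarz reflection it is rational, in fact a multiple of a finite Blaschke product, and
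\[
F(z)\overline{F(1/\bar z)}=s_q^2 .
\]
Since $F(0)=c_{\kappa+q}\bar c_\kappa\ne0$, the value $F(\infty)=s_q^2/\overline{F(0)}$ is finite. In particular $F$ is not a polynomial, so $q$ occurs infinitely often. Partial fractions give
\[
F(z)=F(\infty)+\sum_{j\ge0}x_q(\kappa+j)z^j .
\]
Here $x_q(k)$ is an \emph{exponential polynomial}, that is, a finite linear combination of sequences $k^dw^k$ with integer $d\ge0$ and $w\ne0$. It is defined for every integer $k$. Comparing coefficients gives $x_q(k)=c_{k+q}\bar c_k$ for $k>\kappa$, while
\begin{equation}
x_q(\kappa)=-\gamma_q\,c_{\kappa+q}\bar c_\kappa,\qquad
\gamma_q=\frac{\sum_{k>\kappa}p_kp_{k+q}}{p_\kappa p_{\kappa+q}}>0 .
\label{eq:gamma}
\end{equation}
Put $x_q=0$ for all other $q\ne0$. Then, for every $q\ne0$, $x_q(k)=c_{k+q}\bar c_k$ when $k$ is large.

\emph{Step 2: the occupied modes.}
For distinct $j,k\in S$ define $\lambda(j,k)=x_{j-k}(k)/(c_j\bar c_k)$. By step 1, it equals $0$ if $j-k$ is not repeated, $-\gamma_{j-k}$ if $\{j,k\}$ is the lowest pair of a repeated difference, and $1$ otherwise. It is symmetric, because $\gamma_{-q}=\gamma_q$.

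For distinct $j,j',k,k'\in S$, the exponential polynomial
\[
x_{j-k}(k+m)\,x_{j'-k'}(k'+m)-x_{j-k'}(k'+m)\,x_{j'-k}(k+m)
\]
vanishes for large $m$, since both products then equal $c_{j+m}c_{j'+m}\bar c_{k+m}\bar c_{k'+m}$. An exponential polynomial obeys a linear recurrence that can be run backwards, so this one vanishes for all $m$. At $m=0$ we obtain
\begin{equation}
\lambda(j,k)\lambda(j',k')=\lambda(j,k')\lambda(j',k).
\label{eq:four}
\end{equation}
By symmetry, all three ways of pairing four distinct modes give the same product.

Let $P$ be the set of modes that belong to some pair with $\lambda\ne0$. It is infinite. Put $l=\min P$. Take distinct $j,k\in P$, with partners $j',k'$ such that $\lambda(j,j')\ne0$ and $\lambda(k,k')\ne0$. By step 1 there is a pair $\{u,u'\}$ with $\lambda(u,u')=1$ that avoids $j,j',k,k'$ and $l$. By (\ref{eq:four}), $\lambda(j,u)\lambda(j',u')=\lambda(j,j')$, so $\lambda(j,u)\ne0$. Likewise $\lambda(k,u')\ne0$. Hence
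\begin{equation}
\lambda(j,k)=\lambda(j,u)\lambda(k,u')\ne0 .
\label{eq:clique}
\end{equation}
Thus every nonzero difference within $P$ is repeated.

Each pair $\{l,k\}\subset P$ is then a lowest pair, so $\lambda(l,k)<0$. If $j,k\ne l$, (\ref{eq:four}) gives
\[
\lambda(j,u)=\frac{\lambda(l,j)}{\lambda(l,u')}>0,\qquad
\lambda(k,u')=\frac{\lambda(l,k)}{\lambda(l,u)}>0 .
\]
By (\ref{eq:clique}), $\lambda(j,k)$ is positive and so equals $1$. Applying (\ref{eq:four}) to $l$ and three other modes of $P$ now shows that $\lambda(l,k)=-\gamma$ is independent of $k\in P\setminus\{l\}$.

It follows that every lowest pair contains $l$. So $j>k$ in $P$ implies $l+j-k\in P$. The infinite set $P-l$ is therefore closed under nonnegative differences. If $n$ is its least positive element, then
\begin{equation}
P=\{l,l+n,l+2n,\dots\}.
\end{equation}

\emph{Step 3: the populations.}
Write $d_j=c_{l+nj}$, $v_j=|d_j|^2>0$ and $w_j=v_j/(\gamma v_0)$. For $q=nm$, (\ref{eq:gamma}) reads
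\begin{equation}
v_m=\sum_{j\ge1}w_jv_{m+j},\qquad m\ge1 .
\label{eq:renew}
\end{equation}
Positive solutions of such an equation are geometric \cite{Shanbhag}. We include a proof.

Let $\beta=\sup_{m\ge1}v_{m+1}/v_m$, which is at most $1/w_1$. The sequence $y_m=\beta v_m-v_{m+1}$ is nonnegative and also solves (\ref{eq:renew}), so $y_{m+j}\le y_m/w_j$. Choose a sequence of indices $m$ along which $y_m/v_m\to0$. By induction on $j$, $v_{m+j}/v_m\to\beta^j$ along this sequence. Dividing (\ref{eq:renew}) by $v_m$ and applying Fatou's lemma gives $\sum_jw_j\beta^j\le1$. Thus, for every $m\ge1$,
\[
v_m=\sum_jw_jv_{m+j}\le v_m\sum_jw_j\beta^j\le v_m .
\]
Equality forces $v_{m+1}=\beta v_m$. So $v_j=B\beta^j$ for $j\ge1$, with $B>0$, and $\beta<1$ by normalization.

Equation (\ref{eq:renew}) now gives $\gamma v_0=B\beta^2/(1-\beta^2)$. The exponential polynomials $|x_n(l+nj)|^2$ and $B^2\beta^{2j+1}$ agree for $j\ge1$, and hence also for $j=0$. By (\ref{eq:gamma}) this means $\gamma^2v_0=B$. Eliminating $\gamma$,
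\begin{equation}
|d_0|=\sqrt B\,\frac{\beta^2}{1-\beta^2}.
\end{equation}

\emph{Step 4: the phases.}
The coefficient of $z^n$ in $|A_n|^2$ must vanish, so
\[
\sum_{j\ge0}d_{j+2}\,\bar d_{j+1}^{\,2}\,d_j=0 .
\]
The term $j=0$ has modulus $B^2\beta^4/(1-\beta^2)$. The other terms have moduli $B^2\beta^{2j+2}$, which add up to the same number. By equality in the triangle inequality, they all have the phase opposite to that of the first term. Hence the phases of $-d_0,d_1,d_2,\dots$ have a constant second difference modulo $2\pi$. With $\alpha=\sqrt\beta$ we arrive at
\begin{equation}
c_l=-\frac{C\alpha^4}{1-\alpha^4},\qquad
c_{l+nj}=C\alpha^je^{i(\eta_1j+\eta_2j^2)}\quad(j\ge1),
\label{eq:family}
\end{equation}
where $C\ne0$ and $\eta_1,\eta_2$ are real. By the definition of $P$, no other occupied mode takes part in a repeated difference. Such extra modes must lie in distinct residue classes modulo $n$, different from that of $l$, so there are at most $n-1$ of them.

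Conversely, consider any state of this form. If $n$ does not divide $q$, then $A_q$ has at most one term. If $q=nm$ with $m\ge1$, only $P$ contributes. Summing a geometric series in $w=e^{2i\eta_2m}z^n$ gives
\begin{eqnarray}
A_{nm}(z)&=&|C|^2\alpha^me^{i(\eta_1m+\eta_2m^2)}z^l\Big[\frac{\beta w}{1-\beta w}-\frac{\beta^2}{1-\beta^2}\Big]\nonumber\\
&=&|C|^2\alpha^me^{i(\eta_1m+\eta_2m^2)}z^l\,\frac{\beta}{1-\beta^2}\,\frac{w-\beta}{1-\beta w}.
\label{eq:blaschke}
\end{eqnarray}
The last factor has modulus one on the circle. Since $\rho_{-q}=\bar\rho_q$, the packet has order two.

\medskip
The three cases together prove the following for every normalized solution.

\begin{itemize}
\item[(a)] \emph{The packet is rigid if and only if it has at most two modes. Otherwise it obeys the bound (\ref{eq:gap}), which is attained up to an absolute constant by the states in (\ref{eq:sharp}).}
\item[(b)] \emph{For $h\ge3$, the packet has order $h$ if and only if $S$ satisfies (\ref{eq:arith}).}
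\item[(c)] \emph{If $S$ is bounded below, the packet has order two if and only if either $S$ is a Sidon set, or the state is (\ref{eq:family}) for some integers $l$ and $n\ge1$ and some $0<\alpha<1$, together with at most $n-1$ extra modes that take part in no repeated difference. The mirror statement holds if $S$ is bounded above.}
\end{itemize}

\section{Realization of the self-accelerating packet in a toroidal trap\label{sec:real}}

The choice $l=0$, $n=1$, $\eta_1=\eta_2=0$ in (\ref{eq:family}) sums to the state (\ref{eq:new}). Its normalization factor is $(2\pi Z)^{-1/2}$, with $Z=1+\alpha^2-\alpha^4$. The initial density is a single peak on a uniform background,
\begin{equation}
\rho(\theta,0)=\frac1{2\pi Z}\Big[\alpha^2+\frac{(1-\alpha^2)(1-\alpha^4)}{1-2\alpha\cos\theta+\alpha^2}\Big].
\end{equation}
By (\ref{eq:harm}) and (\ref{eq:blaschke}), its harmonics at all times are
\begin{equation}
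\rho_q(t)=\frac{1-\alpha^4}Z\,\alpha^qe^{-iq^2t/2}\,\frac{e^{-iqt}-\alpha^2}{1-\alpha^2e^{-iqt}},\qquad q\ge1 .
\end{equation}
The profile changes with time, as (a) requires, but every $|\rho_q|$ is constant. The centre of the packet, $\Theta=\arg\int e^{i\theta}\rho\,d\theta$, moves with angular velocity
\begin{equation}
\dot\Theta(t)=\frac12+\frac{1-\alpha^4}{1-2\alpha^2\cos t+\alpha^4}.
\label{eq:speed}
\end{equation}
It thus speeds up and slows down periodically with no force applied. This is consistent with conservation of angular momentum, because $\dot\Theta$ is not the mean angular momentum.

The effect is large. For $\alpha^2=1/2$ the velocity ranges from $5/6$ to $7/2$, while $|\rho_1|=3/(5\sqrt2)\approx0.42$. For comparison, no packet of constant circular variance has $|\rho_1|>1/2$, because
\[
s_1^2\le\Big(\sum_{k\ \mathrm{even}}p_k\Big)\Big(\sum_{k\ \mathrm{odd}}p_k\Big)\le\frac14 .
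\]

The free ring can be realized as proposed in \cite{Qin}, using a tight toroidal trap \cite{Ryu} and a scattering length tuned to zero \cite{Chin}. The unit of time is $MR^2/\hbar$ for atomic mass $M$ and radius $R$. For $^{39}$K with $R=10\,\mu$m, one cycle of (\ref{eq:speed}) lasts about $0.39$ s. Packets with a few modes could be prepared by coherent transfer of orbital angular momentum from light \cite{Andersen}. For the accelerating packet, the identity
\begin{equation}
\frac{e^{i\theta}-\alpha^3}{1-\alpha e^{i\theta}}=\alpha+(1+\alpha^2)\,\frac{e^{i\theta}-\alpha}{1-\alpha e^{i\theta}}
\end{equation}
suggests a method. The last fraction is a pure phase of unit winding. The state is therefore a coherent sum of a uniform condensate and a phase-imprinted \cite{Kumar} copy of it. Both $|\rho_q|$ and $\Theta$ can be read from density images.

\section{Response to residual interaction noise\label{sec:noise}}

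Order two has a direct meaning when a weak interaction remains. Consider
\begin{equation}
i\partial_t\Psi=-\frac12\partial_\theta^2\Psi+g\,\xi(t)\,(V*|\Psi|^2)\Psi,\qquad \Psi(0)=\psi(0)\in H^1 .
\end{equation}
Here $V$ is a real even finite measure, which includes the contact interaction. The real function $\xi$ is continuously differentiable, with $\xi(0)=\xi(T)=0$. Let $K$ be the kinetic energy, and put
\[
U=\frac12\int(V*\rho)\rho\,d\theta=\frac1{4\pi}\sum_qV_q|\rho_q|^2,\qquad V_q=\int e^{-iq\theta}dV(\theta).
\]
The energy balance is $d(K+g\xi U)/dt=g\dot\xi U$. Since $H^1$ is an algebra on the ring, Duhamel's formula gives $\Psi=\psi+O(g)$ in $H^1$, uniformly on $[0,T]$. Hence
\begin{equation}
K(T)-K(0)=\frac g{4\pi}\int_0^T\dot\xi(t)\sum_qV_q|\rho_q(t)|^2\,dt+O(g^2),
\end{equation}
where $\rho_q$ now belongs to the free solution. The integral vanishes for a packet of order two. Conversely, if it vanishes for all $T$, $\xi$ and $V$, the choice $V=\cos q\theta$ shows that $|\rho_q|$ is constant. So \emph{a finite-energy packet has order two if and only if no such interaction changes its energy at first order}.

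We can also derive the square-root law of \cite{Qin}. Start from the normalized packet (\ref{eq:qin}) with $m\ge1$, and take white contact noise,
\begin{equation}
i\,d\Psi=-\frac12\partial_\theta^2\Psi\,dt+\sigma|\Psi|^2\Psi\circ dW,
\end{equation}
where $W$ is a standard Brownian motion. The Stratonovich product conserves the norm. In It\^o form it adds the drift $-\sigma^2|\Psi|^4\Psi/2$ to $d\Psi$. Let $D_s(t)$ be the $L^1$ distance between the initial density and the density at time $t$ in the frame rotating with velocity $l$. A Galilean transformation reduces the problem to $l=0$, where $\psi=\pi^{-1/2}e^{-im^2t/2}\cos m\theta$.

Fix $t$, and stop the solution if $\|\Psi-\psi\|_{H^1}$ reaches $1$. In the interaction picture, the stopped equation has bounded Lipschitz coefficients in $H^1$, with noise of size $O(\sigma)$ and drift of size $O(\sigma^2)$. By Doob's inequality, the supremum of $\|\Psi-\psi\|_{H^1}$ up to time $t$ has mean square $O(\sigma^2)$. Stopping before $t$ therefore has probability $O(\sigma^2)$, and on that event we use only $0\le D_s\le2$. Off that event, the Lipschitz bound and the It\^o isometry give $\Psi=\psi+\sigma\psi_1$ with a root mean square error $O(\sigma^2)$, where
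\begin{eqnarray*}
\psi_1&=&-i\int_0^te^{i(t-s)\partial_\theta^2/2}\,(|\psi|^2\psi)(s)\,dW_s\\
&=&-\frac{ie^{-im^2t/2}}{4\pi^{3/2}}\Big[3W_t\cos m\theta+\cos3m\theta\int_0^te^{-4im^2(t-s)}dW_s\Big].
\end{eqnarray*}
The first-order change of density is
\[
2\sigma\,\mathrm{Re}(\bar\psi\psi_1)=-\frac\sigma{2\pi^2}\cos m\theta\cos3m\theta\int_0^t\sin[4m^2(t-s)]\,dW_s .
\]
This is the breathing mode of period $\pi/(2m^2)$ identified in \cite{Qin}. The stochastic integral is a centred Gaussian variable of variance $[t-\sin(8m^2t)/(8m^2)]/2$. Also, $\int_0^{2\pi}|\cos m\theta\cos3m\theta|\,d\theta=3\sqrt3/2$. For fixed $t$ and $m$ we obtain
\begin{equation}
\mathbb{E}\,D_s(t)=\frac{3\sqrt3}{4\pi^{5/2}}\,\sigma\Big(t-\frac{\sin8m^2t}{8m^2}\Big)^{1/2}+O(\sigma^2).
\label{eq:sqrt}
\end{equation}

For $m^2t\gg1$ the leading term is proportional to $\sqrt t$, with a coefficient independent of $m$ and $l$. The noise in \cite{Qin} is uniform on $[-g_\xi,g_\xi]$. If we match its variance by setting $\sigma=g_\xi/\sqrt3$, the coefficient becomes $3g_\xi/(4\pi^{5/2})\approx0.0429\,g_\xi$. The fits in the figure captions of \cite{Qin} lie between $0.0418\,g_\xi$ and $0.0447\,g_\xi$.

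\section{Conclusion\label{sec:end}}

A free ring supports many more non-spreading packets than the cosine family. The rigid ones are the states with at most two modes, and all others obey an explicit lower bound on their change of shape. For every $h\ge3$, conservation of the relative positions of $h$ atoms is equivalent to one arithmetic condition on the occupied modes. For $h=2$ there is in addition the self-accelerating family (\ref{eq:family}), which has finite energy and constant width. Order two is also the exact condition for absorbing no energy from residual interactions at first order.

One case of the classification remains open. We have not excluded further packets of order two whose angular momenta are unbounded in both directions, since step 1 needs a lowest or a highest mode. Statements (a) and (b) have no such restriction.

\end{document}
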